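\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Equality in the outer bounds for exact repair codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the outer bounds for exact-repair regenerating codes with $d>k$ by determining the codes that attain them. On every segment of the optimal linear trade-off, except the one that ends at the minimum storage point, a linear code on $d+1$ nodes meets the bound if and only if it is a concatenation of layered codes with explicit multiplicities. These depend on just two nonnegative integers. It follows that the helpers in such a code can send stored symbols without computing, that cascade codes have the least possible size, and that the bound is strict at all parameters that are not sums of cascade parameters. On the first and the last of these segments we prove the bound and the layer structure for arbitrary codes.
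\end{abstract}

\section*{Introduction}

An $(n,k,d)$ regenerating code \cite{DGWWR10} spreads a file of size $B$ over $n$ nodes of size $\alpha$. Any $k$ nodes determine the file, and a lost node is restored from messages of size $\beta$ sent by $d$ other nodes. Repair is exact if the original contents are restored. Layered codes \cite{TSAVK15} are a basic example. A layer is a set of nodes that each store one symbol, subject to the check that the symbols sum to zero. To restore node $j$, the other nodes send their symbols from the layers that contain $j$. Using all ten triples of five nodes as layers gives $k=d=4$ and $(B,\alpha,\beta)=(20,6,3)$. Now let each node also store a general linear combination of the twelve symbols that it receives during repair. Then three nodes determine the file, and we have a $(5,3,4)$ code with $(B,\alpha,\beta)=(20,7,3)$ \cite{SSK15}. Each new symbol is a layer of size one whose check also involves symbols from larger layers. We will see that this way of building a code is forced by optimality.

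The cut-set bound of \cite{DGWWR10} is $B\le B_q=q\alpha+\sum_{i=q}^{k-1}(d-i)\beta$, for $0\le q\le k$. Tian \cite{T14} showed that exact repair need not reach it. Duursma \cite[Theorem 3.2]{D14} proved general outer bounds in which a multiple of $\beta$ is saved from a sum of several $B_q$, and further bounds followed in \cite{D15,S16}. The best known constructions are the cascade codes of Elyasi and Mohajer \cite{EM20}. With $t=d-k$, the code of mode $m$, $1\le m\le k$, has parameters $(B,\alpha,\beta)=\cc_m=(F_m,\alpha_m,\beta_m)$, where
\begin{equation}\label{casc}
\alpha_m=[x^m]\frac{(1+x)^k}{1-tx},\qquad \beta_m=[x^{m-1}]\frac{(1+x)^{k-1}}{1-tx},\qquad F_m=k\alpha_m-\binom{k}{m+1}.
\end{equation}
Linear codes with these parameters exist for every $n>d$ over every field with at least $n$ elements \cite[Theorem 2]{DLW21}. Duursma and Li \cite{DL22} obtain the same parameters for $n=d+1$ by concatenating layered codes.

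Let $L_m(\alpha,\beta)$ be the linear form for which $B=L_m(\alpha,\beta)$ holds at $\cc_m$ and at $\cc_{m+1}$. The bounds $B\le L_m(\alpha,\beta)$ were recently proved for all linear codes \cite{Lin26}. For arbitrary codes they were proved when $k=3$ \cite{S16}, when $k=4$ \cite{K4}, and when $d=k$ \cite{T26}. Their coefficients cannot be improved. What can be improved is the statement about equality, and that is our subject. Define integers $e_j$, with $e_j=0$ for $j<0$, by
\begin{equation}\label{ej}
\sum_{j\ge0}e_jx^j=\frac{1}{(1+x)^t(1-tx)}.
\end{equation}
Our main result is the following (Theorems \ref{main} and \ref{form}).

\begin{quote}
\emph{Let $3\le k<d=n-1$ and $1\le m\le k-2$. Suppose that the code is linear, or that $m\in\{1,k-2\}$. Then $B\le L_m(\alpha,\beta)$. If equality holds, the code is a concatenation of layers, and there are $a,b\ge0$ such that every set $I$ of nodes occurs as a layer with multiplicity}
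\[
\ell_I=a\,e_{m+1-|I|}+b\,e_{m+2-|I|}.
\]
\emph{In the linear case $a$ and $b$ are integers, and the codes with equality are exactly the regenerating codes defined by the parity checks (\ref{checks}).}
\end{quote}

Thus a linear code meets the bound only at $a\cc_m+b\cc_{m+1}$ with integers $a,b\ge0$. This asks for more than integrality of $B,\alpha,\beta$. For an $(8,6,7)$ code with $\alpha=5\beta$, the bound in \cite{D14} is $B\le 23.25\,\beta$ and the sharp bound is $B\le22\beta$. A linear code with $B=22\beta$ exists if and only if $10$ divides $\beta$. The hypothesis $d>k$ is needed, since for $d=k$ the layers can be the blocks of a design \cite{TSAVK15}. We do not settle the case of nonlinear codes with $1<m<k-2$.

Section \ref{S:1} fixes notation and isolates an independence property that we call reciprocity. Section \ref{S:2} contains the numerical part of the argument. Sections \ref{S:3} and \ref{S:4} prove the outer bound, for linear and for arbitrary codes, in a form which shows that equality implies reciprocity. Section \ref{S:5} recovers the layers from reciprocity. Section \ref{S:6} determines their multiplicities and gives examples.

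\section{Codes as random variables}\label{S:1}

Throughout, $3\le k<d$, $n=d+1$, $t=d-k$, $r=n-k=t+1$ and $[c]=\{1,\dots,c\}$. As in \cite{D14}, a code consists of finite random variables $M$, $W_i$ and $S_i^j$, for distinct $i,j\in[n]$, with
\[
H(M)=B,\qquad H(W_i)=\alpha,\qquad H(S_i^j)=\beta .
\]
Here $W_i$ is a function of $M$ and $S_i^j$ is a function of $W_i$. Any $k$ of the $W_i$ determine $M$, and $(S_i^j:i\ne j)$ determines $W_j$. We write $S_i^C=(S_i^j:j\in C)$ and $W_C=(W_i:i\in C)$.

A code is linear if $M$ is uniform on a vector space over $\mathbb F_q$ and all the functions are linear. We then take logarithms to base $q$ and identify each variable with its space of linear forms, so that entropy is dimension.

It is convenient to use
\[
\epsilon=\alpha-r\beta,\qquad D=k\alpha-B .
\]
From $1-tx=(1+x)-rx$ we find that $\cc_m$, for $1\le m\le k-1$, has
\begin{equation}\label{casc2}
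\epsilon=\binom{k-1}{m},\qquad D=\binom{k}{m+1},\qquad \beta=\sum_{p=0}^{m-1}r^p\binom{k-2-p}{k-1-m}.
\end{equation}
In particular $k\epsilon=(m+1)D$, so $\cc_m$ and $\cc_{m+1}$ are linearly independent for $m\le k-2$.

Call a code \emph{reciprocal} if, for all $i\ne j$, the $d$ variables
\[
S_j^i\qquad\text{and}\qquad (S_p^i,S_p^j)\quad(p\ne i,j)
\]
are mutually independent.

\begin{proposition}\label{P:cut}
For $2\le c\le k$,
\begin{equation}\label{cut}
B\le\sum_{i\le c}H(S_i^{[i-1]})+(k-c)\alpha+\sum_{p>k}H(S_p^{[c]}).
\end{equation}
If for some $c$ equality holds under every numbering of the nodes, then the code is reciprocal.
\end{proposition}
\begin{proof}
The variables $S_i^{[i-1]}$ $(i\le c)$, $W_i$ $(c<i\le k)$ and $S_p^{[c]}$ $(p>k)$ determine $W_1,\dots,W_c$ in turn, and then $M$. Their joint entropy is therefore $B$. This gives (\ref{cut}), with equality only if they are independent. The variable at node $2$ is $S_2^1$, and the variable at any node $p\ge3$ determines $(S_p^1,S_p^2)$.
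\end{proof}

\section{Arrays and layer weights}\label{S:2}

An \emph{array} assigns a number $\phi_i(C,w)\ge0$ to each node $i$, each set $C\not\ni i$ of at most $k$ nodes, and each integer $w\ge0$. We require $\phi_i(C,0)=|C|\beta$ and $\phi_i(\emptyset,w)=0$. Informally, a symbol at node $i$ that is sent to $s$ nodes of $C$ contributes $(s-w)^+=\max(s-w,0)$.

We consider two kinds of inequalities, for $w\ge1$. The first concerns a single node:
\begin{equation}\label{L}
\sum_{j\in C}\phi_i(C\setminus j,w)\le(|C|-w-1)\,\phi_i(C,w)+w\,\phi_i(C,w+1).
\end{equation}
The second is denoted by $R(c,w)$, for $2\le c\le k$, and is required under every numbering of the nodes:
\begin{equation}\label{R}
\sum_{i\le c}\bigl(\phi_i([i-1],w-1)-\phi_i([i-1],w)\bigr)\ge\sum_{p>k}\phi_p([c],w)+c\epsilon-wD .
\end{equation}
If the array satisfies
\begin{equation}\label{one}
\phi_i(C,1)=|C|\beta-H(S_i^C),
\end{equation}
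then $R(c,1)$ is the inequality (\ref{cut}).

Let $f_c(w)$ be the average of $\phi_i(C,w)$ over all pairs $(i,C)$ with $|C|=c$, and let $\Phi(w)=\sum_{c<k}f_c(w)$. Define positive constants by $\lambda_1=\nu_0=1$ and, for $1\le w\le k-2$,
\[
\mu_w=\frac{t\lambda_w+\nu_{w-1}}{k-w-1},\qquad \nu_w=\nu_{w-1}+2\mu_w,\qquad \lambda_{w+1}=\nu_w+w\mu_w .
\]

\begin{proposition}\label{P:lp}
Suppose that an array satisfies (\ref{L}) and $R(k,w)$ for all $w\ge1$. For $1\le m\le k-2$,
\begin{equation}\label{bound}
\binom k2\beta\ge\sum_{w=1}^{m+1}\lambda_w(k\epsilon-wD).
\end{equation}
Equality implies that all $\phi_i(C,m+1)$ vanish and that $R(k,w)$ is an equality for $w\le m+1$ and every numbering. The converse holds if (\ref{L}) is always an equality.
\end{proposition}
\begin{proof}
The average of $R(k,w)$ over all numberings is
\begin{equation}\label{Ra}
\Phi(w-1)\ge\Phi(w)+rf_k(w)+k\epsilon-wD .
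\end{equation}
The average of (\ref{L}) is $cf_{c-1}(w)\le(c-w-1)f_c(w)+wf_c(w+1)$. Summing over $1\le c\le k$ gives
\begin{equation}\label{La}
(k-w-1)f_k(w)\ge(w+2)\Phi(w)-w\Phi(w+1)-wf_k(w+1).
\end{equation}
We claim that, for $0\le m\le k-2$,
\[
\Phi(0)\ge\sum_{w=1}^{m+1}\lambda_w(k\epsilon-wD)+\rho_m,\qquad
\rho_m=\nu_m\Phi(m+1)+(t\lambda_{m+1}+\nu_m)f_k(m+1).
\]
For $m=0$ this is (\ref{Ra}) with $w=1$. For $m\ge1$, use (\ref{La}) with $w=m$ and then (\ref{Ra}) with $w=m+1$:
\begin{align*}
\rho_{m-1}&=\nu_{m-1}\Phi(m)+\mu_m(k-m-1)f_k(m)\\
&\ge\lambda_{m+1}\Phi(m)-m\mu_m\bigl(\Phi(m+1)+f_k(m+1)\bigr)\\
&\ge\lambda_{m+1}\bigl(k\epsilon-(m+1)D\bigr)+\rho_m .
\end{align*}
This proves the claim. Now $\Phi(0)=\binom k2\beta$ and $\rho_m\ge0$. The statements on equality follow because every multiplier used is positive.
\end{proof}

\emph{Layer weights} with parameters $(B,\alpha,\beta)$ are numbers $\ell_I\ge0$, for $I\subseteq[n]$, such that for all $i\ne j$
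\begin{equation}\label{par}
\alpha=\sum_{I\ni i}\ell_I,\qquad \beta=\sum_{I\ni i,j}\ell_I,\qquad B=\sum_I(|I|-1)\ell_I .
\end{equation}
The empty set is included, and its weight counts checks that belong to no layer. For a set $P$ of $r$ nodes and a set $T$ disjoint from $P$, put
\[
u_P(T)=\sum_{Q\subseteq P}(1-|Q|)\,\ell_{T\cup Q}.
\]

\begin{proposition}\label{P:weights}
For any layer weights, the array $\phi_i(C,w)=\sum_{I\ni i}\ell_I(|I\cap C|-w)^+$ satisfies (\ref{L}) with equality. With $P=[n]\setminus[k]$, the left side of $R(k,w)$ minus its right side equals
\begin{equation}\label{slack}
\sum_{s=0}^{w-1}\ \sum_{T\subseteq[k],\,|T|\le s}u_P(T).
\end{equation}
\end{proposition}
\begin{proof}
Let $s=|I\cap C|$. On each side of (\ref{L}) the coefficient of $\ell_I$, for $I\ni i$, is $0$ if $s\le w$ and $|C|(s-w)-s$ otherwise.

For the second statement let $s=|I\cap[k]|$ and $v=|I\cap P|$. The coefficient of $\ell_I$ on the left of $R(k,w)$ is $(s-w)^+$. It is $v(s-w)^+$ in the sum over $p$, it is $s(1-v)$ in $k\epsilon$, and it is $1-v$ in $D$. In the difference it is therefore $(1-v)(w-s)^+$, as in (\ref{slack}).
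\end{proof}

Since $(1+x)^t(1-tx)=\sum_v(1-v)\binom rvx^v$, the integers (\ref{ej}) satisfy $e_0=1$ and
\begin{equation}\label{rec}
e_j=\sum_{v\ge2}(v-1)\binom rv e_{j-v}\qquad(j\ge1).
\end{equation}
So they are nonnegative, and $e_1=0$.

\begin{corollary}\label{C:facet}
For $1\le m\le k-2$ and $a,b\ge0$, the weights
\begin{equation}\label{mult}
\ell_I=a\,e_{m+1-|I|}+b\,e_{m+2-|I|}
\end{equation}
have parameters $a\cc_m+b\cc_{m+1}$. The inequality (\ref{bound}) is equivalent to $B\le L_m(\alpha,\beta)$, and both coefficients of $L_m$ are positive.
\end{corollary}
\begin{proof}
Take $\ell_I=e_{m+1-|I|}$. Multiplying (\ref{ej}) by $(1+x)^d$ and by $(1+x)^{d-1}$ shows that $\alpha=\alpha_m$ and $\beta=\beta_m$. Also
\[
\sum_I\ell_I=[x^{m+1}]\frac{(1+x)^{k+1}}{1-tx}=\binom k{m+1}+r\alpha_m,
\]
so $B=n\alpha-\sum_I\ell_I=F_m$. The same computation applies to $m+1$.

The weights (\ref{mult}) vanish for $|I|>m+2$, and (\ref{rec}) gives $u_P(T)=0$ for $|T|\le m$. By Propositions \ref{P:weights} and \ref{P:lp}, whose proof uses $R(k,w)$ only for $w\le m+1$, (\ref{bound}) is an equality at $\cc_m$ and $\cc_{m+1}$. Finally, (\ref{bound}) reads
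\[
\Bigl(\sum w\lambda_w\Bigr)B\le k\Bigl(\sum(w-1)\lambda_w\Bigr)\alpha+\Bigl(\binom k2+kr\sum\lambda_w\Bigr)\beta .\qedhere
\]
\end{proof}

\begin{remark}\label{R:atmost}
Our results extend to codes with $H(W_i)\le\alpha$ and $H(S_i^j)\le\beta$. As in \cite{T14}, apply the bound to the product of independent copies of the code, one for each numbering of the nodes. This gives $B\le L_m(\bar\alpha,\bar\beta)$, where $\bar\alpha$ and $\bar\beta$ are the average entropies. As $L_m$ has positive coefficients, $B\le L_m(\alpha,\beta)$, and equality forces all $H(W_i)=\alpha$ and all $H(S_i^j)=\beta$. For a code on more than $d+1$ nodes, the results apply to every set of $d+1$ nodes.
\end{remark}

\section{Outer bound for linear codes}\label{S:3}

The inequality proved in this section is due to \cite{Lin26}, and we claim no novelty for it. We include a proof because we need its equality conditions.

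Extending the field changes no dimension, so we may attach distinct scalars $x_j$ to the nodes. For subspaces $V_j$ of a space $V$, let
\[
Z(C,w)=\Bigl\{(v_j)\in\bigoplus_{j\in C}V_j:\ \sum_jg(x_j)v_j=0\text{ for all polynomials $g$ of degree}<w\Bigr\},
\]
and let $h(C,w)=\dim Z(C,w)$. For the subspaces $S_i^j$ of $W_i$ we write $Z_i(C,w)$ and $\phi_i(C,w)$. This defines an array, and it satisfies (\ref{one}).

\begin{proposition}\label{P:linL}
This array satisfies (\ref{L}).
\end{proposition}
\begin{proof}
We prove the inequality for any subspaces $V_j$, and drop $C$ from the notation. Let $E_j$ be the projection of $Z(w)$ to $V_j$, so that $\dim E_j=h(w)-h(C\setminus j,w)$. The space $E=\bigoplus E_j$ contains $Z(w)$ and is stable under $X:(v_j)\mapsto(x_jv_j)$.

Let $1\le s\le w$ and $z\in Z(w)$. Then $X^sz\in E\cap Z(w-s)$, and $X^sz\in Z(w-s+1)$ if and only if $z\in Z(w+1)$. Hence each of the $w$ steps in the chain
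\[
Z(w)\subseteq E\cap Z(w-1)\subseteq\dots\subseteq E\cap Z(0)=E
\]
has codimension at least $h(w)-h(w+1)$. So $\sum_j\dim E_j\ge(w+1)h(w)-wh(w+1)$, which is (\ref{L}).
\end{proof}

\begin{proposition}\label{P:linR}
This array satisfies $R(k,w)$ for all $w\ge1$.
\end{proposition}
\begin{proof}
Let $N$ be the space of parity checks, that is, the kernel of the sum map $\bigoplus_iW_i\to M$. Let $\pi_i:N\to W_i$ be the projections. Repair of node $j$ gives a subspace $N_j\subseteq N$ such that $\pi_j:N_j\to W_j$ is bijective and $\pi_iN_j\subseteq S_i^j$ for $i\ne j$. Let $Z$ and $h$ refer to the subspaces $N_j$ of $N$. We show that $h([k],w)$ lies between the two sides of $R(k,w)$.

The difference $h([i],w)-h([i-1],w)$ is the dimension of the space of all $\pi_iv_i$ with $(v_j)\in Z([i],w)$. For such $(v_j)$ put $s_j=(x_j-x_i)\pi_iv_j\in S_i^j$, for $j<i$. Taking $g$ divisible by $x-x_i$ shows that $(s_j)\in Z_i([i-1],w-1)$. Taking $g=1$ gives
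\[
\pi_iv_i=-\sum_{j<i}\frac{s_j}{x_j-x_i}.
\]
The right side is a linear map on $Z_i([i-1],w-1)$. Its kernel is isomorphic to $Z_i([i-1],w)$, by $(s_j)\mapsto(s_j/(x_j-x_i))$. Thus
\[
h([i],w)-h([i-1],w)\le\phi_i([i-1],w-1)-\phi_i([i-1],w).
\]
Summing over $i\le k$ shows that $h([k],w)$ is at most the left side of $R(k,w)$.

Next, $Z([k],w)$ is the kernel of the map $\Theta:\bigoplus_{j\le k}N_j\to N^w$ given by $(v_j)\mapsto(\sum_jx_j^sv_j)_{0\le s<w}$. For $p>k$, the composition of $\Theta$ with $\pi_p$ factors through the corresponding map $\bigoplus_{j\le k}S_p^j\to W_p^w$, which has rank $k\beta-\phi_p([k],w)$. The common kernel in $N$ of the $\pi_p$, $p>k$, has dimension $k\alpha-B=D$. Hence
\[
k\alpha-h([k],w)=\operatorname{rank}\Theta\le wD+\sum_{p>k}\bigl(k\beta-\phi_p([k],w)\bigr).
\]
So $h([k],w)$ is at least the right side of $R(k,w)$.
\end{proof}

\begin{theorem}\label{T:lin}
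For $1\le m\le k-2$, a linear code has $B\le L_m(\alpha,\beta)$. If equality holds, the code is reciprocal.
\end{theorem}
\begin{proof}
Apply Proposition \ref{P:lp} and Corollary \ref{C:facet}. Equality makes $R(k,1)$ an equality under every numbering, and Proposition \ref{P:cut} applies.
\end{proof}

\section{Outer bound for arbitrary codes}\label{S:4}

For an arbitrary code we use the array
\[
\phi_i(C,w)=\sup_U\Bigl(\sum_{j\in C}I(S_i^j;U)-w\,I(W_i;U)\Bigr),
\]
where $U$ runs over finite variables jointly distributed with $W_i$. Such quantities occur in the theory of hypercontractivity \cite{BG15}. Data processing gives $\phi_i(C,w)=0$ for $w\ge|C|$. Also (\ref{one}) holds, because $\sum_jH(S_i^j|U)+I(W_i;U)\ge H(S_i^C)$, with equality for $U=S_i^C$.

The next proof combines Duursma's ordered repair inequality \cite{D15} with the conditionally independent side information used by Tian \cite{T26} for $d=k$.

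\begin{proposition}\label{P:genR}
This array satisfies $R(c,w)$ for $2\le c\le k$ and $w\ge1$.
\end{proposition}
\begin{proof}
Let $G=[c]\cup\{k+1,\dots,n\}$. For $i\in G$, generate $U_i$ from $W_i$ through an arbitrary channel, using the channels independently. For $c<i\le k$ let $U_i=W_i$. Put $U=(U_1,\dots,U_n)$ and $V_i=(W_{[i-1]},U)$.

Conditional independence gives $I(M;U)\le\sum_iI(W_i;U_i)$. The chain rule gives $\sum_{i\le c}H(W_i|V_i)=H(M|U)$. Hence
\begin{equation}\label{cost}
\sum_{i\le c}I(W_i;V_i)=c\alpha-B+I(M;U)\le D+\sum_{i\in G}I(W_i;U_i).
\end{equation}
For $j\le c$, the variable $V_j$ and the messages $S_i^j$ with $i\in G$, $i>j$, determine $W_j$. Therefore
\[
H(W_j|V_j)+\sum_{j<i\le c}H(S_i^j|V_i)\le H(W_j,S_{j+1}^j,\dots,S_c^j\,|\,V_j)\le\sum_{i\in G,\,i>j}H(S_i^j|U_i).
\]
In terms of mutual information,
\[
I(W_j;V_j)+\sum_{j<i\le c}I(S_i^j;V_i)\ge\epsilon+\sum_{i\in G,\,i>j}I(S_i^j;U_i).
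\]
Sum over $j\le c$ and subtract $w$ times (\ref{cost}). The result is
\[
\sum_{i\le c}\Bigl(\sum_{j<i}I(S_i^j;V_i)-(w-1)I(W_i;V_i)\Bigr)\ge c\epsilon-wD+\sum_{i\in G}\Bigl(\sum_{j<i,\,j\le c}I(S_i^j;U_i)-wI(W_i;U_i)\Bigr).
\]
The left side is at most $\sum_{i\le c}\phi_i([i-1],w-1)$. Now take the supremum over each channel on the right.
\end{proof}

In place of (\ref{L}) we have one further inequality. It uses an order of the nodes together with its reverse. Two orders of recovery are also combined in \cite{K4}.

\begin{proposition}\label{P:two}
For this array, $kf_{k-1}(1)\ge2\Phi(1)+k\epsilon-2D$.
\end{proposition}
\begin{proof}
For $i\le k$ let $T_i=S_i^{[i-1]}$, $T_i'=S_i^{[k]\setminus[i]}$ and $X_i=(S_j^i:j\le k,\ j\ne i)$. Repair gives $I(W_i;X_i)\ge\epsilon$. As $X_i$ is a function of $W_{[i-1]}$ and $T=(T_1,\dots,T_k)$,
\[
\sum_{i\le k}I(W_i;X_i|T_i)\le\sum_{i\le k}\bigl(H(W_i|T_i)-H(W_i|W_{[i-1]},T)\bigr)=k\alpha-\sum_{i\le k}H(T_i)-H(M|T)\le D .
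\]
The reverse order gives the same bound with $T_i'$. Since $I(T_i;X_i)+I(T_i';X_i)\le I(W_i;X_i)+I(T_i;T_i')$, we have
\[
I(T_i;T_i')\ge I(W_i;X_i)-I(W_i;X_i|T_i)-I(W_i;X_i|T_i').
\]
So $\sum_{i\le k}I(T_i;T_i')\ge k\epsilon-2D$. By (\ref{one}), the average of $I(T_i;T_i')$ over all numberings is $f_{k-1}(1)-f_{i-1}(1)-f_{k-i}(1)$.
\end{proof}

\begin{theorem}\label{T:gen}
For $m\in\{1,k-2\}$, every code has $B\le L_m(\alpha,\beta)$. If equality holds, the code is reciprocal.
\end{theorem}
\begin{proof}
Let $m=1$. From $R(k,2)$ we get $\Phi(1)\ge k\epsilon-2D$. Proposition \ref{P:two} then gives $kf_{k-1}(1)\ge3(k\epsilon-2D)$. The average of $R(k-1,1)$ yields
\begin{equation}\label{first}
\binom{k-1}2\beta\ge(k-1)\epsilon-D+\Phi(1)+tf_{k-1}(1)\ge(k-1)\epsilon-D+\Bigl(1+\frac{3t}k\Bigr)(k\epsilon-2D).
\end{equation}

Let $m=k-2$, and put $g_c=f_c(c-1)$. The average of $R(c,c-1)$ is $g_{c-1}\ge rg_c+c\epsilon-(c-1)D$. Since $g_1=\beta$ and $g_k\ge0$,
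\begin{equation}\label{last}
\beta\ge\sum_{c=2}^kr^{c-2}\bigl(c\epsilon-(c-1)D\bigr).
\end{equation}

Both (\ref{first}) and (\ref{last}) are linear upper bounds for $B$. By (\ref{casc2}), the first is an equality at $\cc_1,\cc_2$, and the second at $\cc_{k-2},\cc_{k-1}$. So they are the bounds claimed. Equality makes $R(k-1,1)$, respectively $R(2,1)$, an equality under every numbering, and Proposition \ref{P:cut} applies.
\end{proof}

\section{Layers in a reciprocal code}\label{S:5}

The \emph{common part} of several finite random variables is the finest variable that is a function of each of them \cite{GK73}. For subspaces it is the intersection. For $i\in I\subseteq[n]$, let $Y_{i,I}$ be the common part of the messages $S_i^j$, $j\in I\setminus i$, with $Y_{i,\{i\}}=W_i$. If $I\subseteq J$, then $Y_{i,J}$ is a function of $Y_{i,I}$. An \emph{up-set} is a family of sets closed under taking supersets.

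\begin{proposition}\label{P:layers}
A reciprocal code has the following properties.
\begin{enumerate}
\item[(a)] For $i\in I$, the variable $Y_{i,I}$ is a function of $(Y_{j,I\cup j}:j\ne i)$.
\item[(b)] The number $\ell_I=H(Y_{i,I}\,|\,Y_{i,J}:J\supsetneq I)$ is the same for all $i\in I$.
\item[(c)] For each node $i$ and each up-set $\mathcal U$, we have $H(Y_{i,I}:i\in I\in\mathcal U)=\sum_{I:\,i\in I\in\mathcal U}\ell_I$.
\end{enumerate}
\end{proposition}

We call a code with these properties a \emph{concatenation of layers} with multiplicities $\ell_I$. Property (a) is the check on the layer $I$. It involves the other members of $I$, and otherwise only larger layers.

\begin{proof}
(a) The messages $S_p^i$, $p\ne i$, are independent. So every function of $W_i$ is a function on the full product of their supports. It suffices to show that, when all arguments other than $S_j^i$ are fixed, $Y_{i,I}$ becomes a function of $Y_{j,I\cup j}$. For then we may change the arguments one at a time.

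Let $l\ne i,j$. For each $p\ne i,l$, choose a value $(s_p,s_p')$ of $(S_p^i,S_p^l)$ that has positive probability. Repair of $i$ with the values $s_p$ defines a map $g$ from the support of $S_l^i$ to the support of $S_i^l$. Repair of $l$ with the values $s_p'$ defines a map $g'$ in the other direction. By reciprocity, every value of $S_l^i$, and every value of $S_i^l$, occurs together with the chosen pairs. Hence $g$ and $g'$ are mutually inverse.

Now let only the pair $(s_j,s_j')$ vary. Then $g$ depends only on $s_j$, and also only on $s_j'$. So with all arguments but $S_j^i$ fixed, $S_i^l$ becomes a function of $S_j^i$ that is also a function of $S_j^l$. The variable $Y_{i,I}$ is a function of $S_i^l$ for each $l\in I\setminus\{i,j\}$. It therefore becomes a function of $S_j^i$ and of each such $S_j^l$, and thus of their common part $Y_{j,I\cup j}$.

(b) Fix $i\ne j$ and let $O=(S_p^i,S_p^j:p\ne i,j)$. This variable is independent of $S_i^j$, and it is independent of $S_j^i$. By (a),
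\begin{equation}\label{swap}
\text{given $O$, the variables $Y_{i,J}$ and $Y_{j,J}$ determine each other whenever $i,j\in J$.}
\end{equation}
These variables are functions of $S_i^j$ and $S_j^i$, respectively. So any family of sets containing $i$ and $j$ has the same joint entropy at node $i$ as at node $j$. This proves (b).

(c) For $J\ni i$, (a) and (\ref{swap}) show that $Y_{i,J}$ is a function of $O$ and $Y_{i,J\cup j}$. Let $Z$ be a function of $S_i^j$, and let $J$ run over any family of sets containing $i$. Then
\[
H\bigl(Z\,|\,(Y_{i,J})_J\bigr)\ge H\bigl(Z\,|\,O,(Y_{i,J\cup j})_J\bigr)=H\bigl(Z\,|\,(Y_{i,J\cup j})_J\bigr)\ge H\bigl(Z\,|\,(Y_{i,J})_J\bigr),
\]
so equality holds throughout. Take $Z=Y_{i,I}$ and apply this to each $j\in I\setminus i$ in turn. We get
\[
H\bigl(Y_{i,I}\,|\,(Y_{i,J})_J\bigr)=H\bigl(Y_{i,I}\,|\,(Y_{i,J\cup I})_J\bigr).
\]
Expand the entropy in (c) by the chain rule, in order of decreasing $|I|$. The sets that precede $I$ include all its proper supersets and none of its subsets. So the term for $I$ is $\ell_I$.
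\end{proof}

By (c), the first two equations in (\ref{par}) hold. We define $\ell_\emptyset$ by the third.

\begin{proposition}\label{P:hall}
In a concatenation of layers, $\ell_\emptyset\ge0$. Moreover, let $|P|=r$ and let $\mathcal F$ be a nonempty family of subsets of $K=[n]\setminus P$ that is closed under taking subsets. Then $\sum_{T\in\mathcal F}u_P(T)\ge0$.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be an up-set with $\emptyset\notin\mathcal U$. Reveal the variables $Y_{i,I}$, for all $i\in I\in\mathcal U$, in order of decreasing $|I|$. Each variable for $I$ adds entropy at most $\ell_I$, and by (a) the last one adds nothing. By (c), the entropy that remains at node $i$ is at most $\sum_{I:\,i\in I\notin\mathcal U}\ell_I$. The nodes in $K$ determine $M$, so
\[
B\le\sum_{I\in\mathcal U}(|I|-1)\ell_I+\sum_{I\notin\mathcal U}|I\cap K|\,\ell_I .
\]
By (\ref{par}) this says that $\sum_{I\notin\mathcal U}(1-|I\cap P|)\ell_I\ge0$. Take for $\mathcal U$ first the family of all nonempty sets, and then $\{I:I\cap K\notin\mathcal F\}$.
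\end{proof}

\section{Codes that meet the bound}\label{S:6}

\begin{theorem}\label{main}
Let $1\le m\le k-2$. Suppose that the code is linear, or that $m\in\{1,k-2\}$. Then $B\le L_m(\alpha,\beta)$. Equality holds if and only if the code is a concatenation of layers with multiplicities (\ref{mult}) for some $a,b\ge0$. In that case $(B,\alpha,\beta)=a\cc_m+b\cc_{m+1}$.
\end{theorem}
\begin{proof}
The bound is in Theorems \ref{T:lin} and \ref{T:gen}. Corollary \ref{C:facet} gives the parameters for the multiplicities (\ref{mult}), and shows that they yield equality.

Conversely, assume equality. The code is reciprocal, so it is a concatenation of layers. Form the array of Proposition \ref{P:weights} from its multiplicities. By Proposition \ref{P:hall}, every inner sum in (\ref{slack}) is nonnegative. So Proposition \ref{P:lp} applies to this array, with equality in (\ref{bound}).

Since all $\phi_i(C,m+1)$ vanish and $m+2\le k$, we have $\ell_I=0$ for $|I|>m+2$. Since $R(k,m+1)$ is an equality, $\sum_{|T|=s}u_P(T)=0$ for all $P$ and all $s\le m$. If $u_P$ vanishes on the proper subsets of $T$, then $u_P(T)\ge0$ by Proposition \ref{P:hall}. Induction on $|T|$ now shows that $u_P(T)=0$ for $|T|\le m$. That is,
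\begin{equation}\label{balance}
\ell_T=\sum_{Q\subseteq P,\ |Q|\ge2}(|Q|-1)\,\ell_{T\cup Q}\qquad(|T|\le m,\ |P|=r,\ P\cap T=\emptyset).
\end{equation}

Here we use $r\ge2$. Suppose that the edges of a complete graph on at least $r+2$ vertices have weights $\omega$, and that all $r$-cliques have the same total weight. Then $\omega$ is constant. Indeed, for vertices $x\ne y$, any $r-1$ of the differences $\omega_{xz}-\omega_{yz}$ sum to zero. There are at least $r$ differences, so they are equal, and hence zero.

For $|T|=m$, only pairs $Q$ contribute to (\ref{balance}), and there are $n-m\ge r+2$ nodes outside $T$. So $\ell_{T\cup Q}$ does not depend on the pair $Q$. Varying $T$, we see that all sets of size $m+2$ have the same multiplicity $b$. For $|T|=m-1$, the triples $Q$ contribute the constant $2\binom r3b$. The same argument shows that all sets of size $m+1$ have the same multiplicity $a$. This is (\ref{mult}) for $|I|>m$. For smaller sets it follows from (\ref{balance}) and (\ref{rec}) by downward induction.
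\end{proof}

For linear codes the theorem gives a normal form. Take integers $a,b\ge0$ and the multiplicities (\ref{mult}). Let node $i$ store a vector $y_{i,I}$ of length $\ell_I$ for each $I\ni i$, and let it send to node $j$ the vectors with $j\in I$. For matrices $A_{I,p,J}$ of size $\ell_I\times\ell_J$, consider the checks
\begin{equation}\label{checks}
\sum_{i\in I}y_{i,I}+\sum_{p\notin I}\ \sum_{J\supseteq I\cup p}A_{I,p,J}\,y_{p,J}=0\qquad(I\subseteq[n]).
\end{equation}
Call the matrices \emph{admissible} if no nonzero solution is supported on $r$ nodes. This is the kind of concatenation used in \cite{SSK15,DL22}. The new point is that every optimal linear code arises in this way.

\begin{theorem}\label{form}
Let $1\le m\le k-2$. Up to a change of basis in each node and each message, the linear codes with $B=L_m(\alpha,\beta)$ are exactly the solution spaces of (\ref{checks}), for integers $a,b\ge0$ and admissible matrices. For all $a,b$, admissible matrices exist over every sufficiently large field.
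\end{theorem}
\begin{proof}
Let a linear code meet the bound. It is reciprocal and Theorem \ref{main} applies. The multiplicity $\ell_I$ is the codimension of $Y_{i,I}^+=\sum_{J\supsetneq I}Y_{i,J}$ in $Y_{i,I}$. In particular $a$ and $b$ are integers.

For each nonempty $I$, choose one $i\in I$ and a column $y_{i,I}$ of linear forms that is a basis of $Y_{i,I}$ modulo $Y_{i,I}^+$. By Proposition \ref{P:layers}(a),
\[
y_{i,I}+\sum_{j\in I\setminus i}y_{j,I}+\sum_{p\notin I}z_p=0
\]
for some columns $y_{j,I}$ with entries in $Y_{j,I}$ and $z_p$ with entries in $Y_{p,I\cup p}$.

We claim that each $y_{j,I}$ is a basis of $Y_{j,I}$ modulo $Y_{j,I}^+$. Let $O$ be as in (\ref{swap}). All terms of the relation other than $y_{i,I}$ and $y_{j,I}$ lie in $O$, and $Y_{j,I}^+\subseteq O+Y_{i,I}^+$. Suppose that a combination of the entries of $y_{j,I}$ lies in $Y_{j,I}^+$. The same combination of the entries of $y_{i,I}$ then lies in $(O+Y_{i,I}^+)\cap S_i^j$. This space is $Y_{i,I}^+$, because $O\cap S_i^j=0$. So the combination is trivial, which proves the claim.

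By downward induction the $y_{j,J}$, $J\supseteq I$, span $Y_{j,I}$, and by Proposition \ref{P:layers}(c) they are a basis. This gives the required bases of $W_j$ and $S_j^i$. Expanding $z_p$ in them gives (\ref{checks}) for $I\ne\emptyset$. These checks are independent, since the check for $I$ contains $y_{i,I}$ and no vector for a set that does not contain $I$. The space of all checks has dimension $n\alpha-B=\sum_I\ell_I$. So $\ell_\emptyset$ further checks complete a basis, and they have the form (\ref{checks}) with $I=\emptyset$.

Conversely, take admissible matrices. Any $k$ nodes determine a solution. For $j\in I$, the check for $I$ expresses $y_{j,I}$ in terms of vectors that are sent to $j$. The solution space has dimension at least $n\alpha-\sum_I\ell_I=L_m(\alpha,\beta)$, and equality holds by Remark \ref{R:atmost}.

For existence, fix a set $P$ of $r$ nodes. For each $T$ disjoint from $P$, choose the matrices $A_{T,p,J}$ so that the check for $T$, restricted to $P$, lists the vectors $y_{p,T\cup Q}$ with $p\in Q\subseteq P$ and $p\ne\min Q$. By (\ref{rec}) their total length is $\ell_T$ if $|T|\le m$, and it is $0$ otherwise. Set all other matrices to zero. In a solution supported on $P$ the listed vectors vanish, and then the check for $T\cup Q$ shows that $y_{\min Q,T\cup Q}$ vanishes too. So some maximal minor of the columns at $P$ is a nonzero polynomial in the entries of the matrices. Over a large field, the product of these polynomials over all $P$ takes a nonzero value.
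\end{proof}

\begin{corollary}\label{C:int}
Let $1\le m\le k-2$, let the number of nodes be any integer greater than $d$, and let $B,\alpha,\beta$ be integers with $B=L_m(\alpha,\beta)$. A linear code with these parameters exists over some finite field if and only if
\[
(B,\alpha,\beta)=a\cc_m+b\cc_{m+1}\qquad\text{with integers }a,b\ge0 .
\]
In particular, for $1\le s\le k-1$, a linear code with parameters proportional to $\cc_s$ has parameters that are an integer multiple of $\cc_s$.
\end{corollary}
\begin{proof}
For necessity, apply Remark \ref{R:atmost} and Theorem \ref{form} to $d+1$ of the nodes. For sufficiency, take a direct sum of cascade codes.
\end{proof}

\begin{corollary}\label{C:bits}
Let $s\in\{2,k-2,k-1\}$ with $s\ge2$. If an arbitrary code has parameters $z\cc_s$, measured in bits, with $z>0$, then $2^z$ is an integer. In particular every node stores at least $\alpha_s$ bits.
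\end{corollary}
\begin{proof}
By Theorem \ref{main}, a set $I$ of size $s+1\ge3$ has multiplicity $z$, and larger sets have multiplicity $0$. So each $Y_{i,I}$, $i\in I$, has entropy $z$. Any $s$ of these variables are independent, by reciprocity, and they determine the remaining one, by Proposition \ref{P:layers}(a). Let $p_i$ be the distribution of $Y_{i,I}$. A point $(y_i)$ in the joint support has probability $\prod_{j\ne i}p_j(y_j)$ for each $i$, so $p_i(y_i)=p_j(y_j)$. As $s\ge2$, every pair of values $(y_i,y_j)$ occurs. Hence the $p_i$ are uniform.
\end{proof}

\begin{example}
For an $(8,6,7)$ code we have $t=1$ and $(e_0,e_1,e_2,\dots)=(1,0,1,0,\dots)$. Further $\cc_1=(27,7,1)$ and $\cc_2=(112,22,6)$. For arbitrary codes, the bound $4B\le10\alpha+43\beta$ of \cite{D14} improves to
\[
4B\le10\alpha+38\beta .
\]
In a code with equality, every triple and every single node has multiplicity $b$, and every pair and the empty set have multiplicity $a$. At $\alpha=5\beta$ this requires $a=4b$ and $\beta=10b$. So a linear code with $\alpha=5\beta$ has $B\le22\beta-1$ unless $10$ divides $\beta$.

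Likewise no linear code has the parameters $\cc_2/2=(56,11,3)$. By Corollary \ref{C:bits}, no code of any kind has these parameters in $q$-ary symbols unless $q$ is a square.
\end{example}

\begin{example}
Neither $d>k$ nor $m\le k-2$ can be dropped. For $k=d=6$, the seven lines of the Fano plane give a layered code with parameters $(14,3,1)=\cc_2/5$. The segment $m=k-1$ ends at the minimum storage point $\cc_k$, where $\beta_k=r^{k-1}$. For $d\ge2k-2$ the product-matrix codes \cite{RSK11} attain that point with $\beta=1$.
\end{example}

Linearity enters the proof of Theorem \ref{main} only through Theorem \ref{T:lin}. To remove it for $1<m<k-2$, one needs a proof of the bound for arbitrary codes in which equality implies equality in (\ref{cut}). We do not have such a proof.

\end{document}
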